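\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fin}{{\operatorname{fin}}}

\title[Absolute continuity of Wigner integrals]{Absolute continuity of distributions of Wigner integrals}
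\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{free probability theory, Wigner integrals, free Malliavin calculus, absolute continuity, Carbery-Wright inequality, subanalytic functions}

\begin{document}

\begin{abstract}
T. Mai proved in 2015 that the distribution of a non-constant self-adjoint element of the finite Wigner chaos has no atoms, and he conjectured that it is absolutely continuous. We prove this conjecture.

We also determine the regularity of the density. For a sum of Wigner integrals of order at most $N$, it belongs to $L^p$ for all $p<N/(N-1)$, and the distribution function is H\"older continuous with exponent $1/N$. Both exponents are optimal, and the bounds depend on the kernels only through the variance. Moreover, the density is real-analytic outside a finite set, at whose points it has convergent Puiseux expansions.
\end{abstract}

\maketitle

\section{Introduction}

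\noindent
The multiple Wigner integrals
$$I_n^S(f)=\int_{\R_+^n}f(t_1,\dots,t_n)\,dS_{t_1}\cdots dS_{t_n},\qquad f\in L^2(\R_+^n),$$
of Biane and Speicher \cite{BS} are to the free Brownian motion what Wiener-It\^o integrals are to the classical one. On the classical side, the law of a non-constant sum of such integrals of order at most $N$ is well understood. It has a density by a theorem of Shigekawa \cite{Shi}. Its distribution function is H\"older continuous with exponent $1/N$ by the inequality of Carbery and Wright \cite{CW}, and the density lies in $L^p$ for $p<N/(N-1)$ by work of Kosov \cite{Kos}.

On the free side, Mai \cite[Theorem 2.4]{Mai} answered a question of Nourdin and Peccati \cite{NPe} by showing that a self-adjoint operator
$$Y=I_1^S(f_1)+\dots+I_N^S(f_N),\qquad f_N\neq0,$$
has a distribution without atoms. Following Speicher, he conjectured that this distribution is absolutely continuous. Our main result, Theorem \ref{MainThm}, confirms the conjecture and gives free counterparts of all three classical statements. It shows in addition that the density is piecewise real-analytic.

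More than absence of atoms was known when $Y$ is a polynomial in finitely many semicircular elements. In that case Shlyakhtenko and Skoufranis \cite{SS} proved that the Cauchy transform is algebraic, which yields a piecewise analytic density. Building on \cite{CS,MSW}, Banna and Mai \cite[Theorem 1.1]{BM} obtained the H\"older exponent $1/(2^N-1)$ for polynomials of degree $N$ in tuples with Lipschitz conjugate variables, and so in particular in semicircular tuples. To our knowledge, the exponent $1/N$ and the uniform $L^p$-bounds are new already for polynomials in semicircular elements.

Algebraicity does not extend to the Wigner chaos. If $s_1,s_2,\dots$ are free standard semicircular elements, then the element $\sum_i2^{-i}(s_i^2-1)$ of the second chaos has the $R$-transform $\sum_i4^{-i}w/(1-2^{-i}w)$, which has infinitely many poles. What does extend is the fact that the resolvent is governed by finitely many parameters. We proceed in three steps.
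\begin{enumerate}
\item Realize $(z-Y)^{-1}$ as an entry of the inverse of a matrix whose size is bounded in terms of $N$. This matrix is chosen so that the quadratic equation satisfied by its inverse has bounded unknowns, after conjugation by a scalar matrix, as $z$ approaches the real line.
\item Solve this equation for all but boundedly many coordinates. The low-order kernels of the resolvent then lie in a holomorphic family of finite-dimensional spaces.
\item Recognize the resolvent within that family by a stability estimate, and apply finiteness theorems of real geometry.
\end{enumerate}

Several of the ideas have a history. The reduction of the degree in Proposition \ref{prop:small} is that of \cite{MSW,Mai}, which was made quantitative in \cite{CS,BM}; our contribution there is an estimate that loses nothing in the exponent. Linearization and the stability of the resulting quadratic equation are central in the work of Haagerup and Thorbj{\o}rnsen \cite{HT}. Section \ref{sec:relations} is an analytic relative of Cohn's weak algorithm \cite{Coh}, and the splitting of kernels into products and a remainder resembles regularity lemmas for Gaussian polynomials \cite{DS}. The second step is a Lyapunov-Schmidt reduction. The combination of Taylor approximation with semialgebraic bounds in the third step follows Yomdin \cite{Yom}.

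Section \ref{sec:main} fixes the notation and states the results. In Section \ref{sec:calculus} we collect the rules of free Malliavin calculus that we need and prove the H\"older estimate. Section \ref{sec:relations} studies approximate linear relations with coefficients in the finite Wigner chaos. It is applied to resolvents in Section \ref{sec:resolvents}, and Section \ref{sec:proof} completes the proof.

\section{Wigner integrals and their densities}\label{sec:main}

\subsection{The finite Wigner chaos}

Let $(\S,\tau)$ be the tracial $W^\ast$-probability space generated by a free Brownian motion $(S_t)_{t\ge0}$, and put $H=L^2(\R_+)$. The following facts are from \cite{BS}; see also \cite[Sections 2 and 3]{Mai}.

The Wigner integrals identify $L^2(\S,\tau)$ with the full Fock space $\F=\bigoplus_{n\ge0}H^{\otimes n}$, and we do not distinguish between $f$ and $I_n^S(f)$. Let $E_n$ be the projection onto $H^{\otimes n}$, let $E_{\le d}=E_0+\dots+E_d$, and let $\P_d$ be the range of $E_{\le d}$. The \emph{finite Wigner chaos} $\S_\fin=\bigcup_d\P_d$ is a $\ast$-subalgebra of $\S$. The Haagerup inequality
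\begin{equation}\label{eq:Haagerup}
\|f\|\le(n+1)\|f\|_2,\qquad f\in H^{\otimes n},
\end{equation}
shows that the operator norm and the $L^2$-norm are equivalent on $\P_d$.

We reserve $\otimes$ for elements of $\F\otimes\F$ and write $x\diamond y$ for the tensor product of kernels inside $\F$. Fix an orthonormal basis $(e_i)$ of $H$ consisting of real functions. The vectors $e_\alpha=e_{i_1}\diamond\dots\diamond e_{i_n}$, indexed by words $\alpha=i_1\cdots i_n$, form an orthonormal basis of $\F$, and the adjoint reverses words. For homogeneous $f$, put $l(f)x=f\diamond x$. The operator $l_i^\ast=l(e_i)^\ast$ deletes an initial letter $i$, and $r_i^\ast$ denotes the operator that deletes a final letter $i$. The It\^o product formula can be written as
\begin{equation}\label{eq:Ito}
xy=x\diamond y+\sum_i(r_i^\ast x)(l_i^\ast y),\qquad x,y\in\S_\fin.
\end{equation}
Thus $xy$ is the sum over $q\geq0$ of the contractions of the last $q$ legs of $x$ with the first $q$ legs of $y$. In particular, multiplication by an element of $\P_d$ changes orders by at most $d$.

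\subsection{Main Theorem}

We write $\mu_Y$ for the distribution of a self-adjoint $Y\in\S$ and $|B|$ for the Lebesgue measure of $B\subseteq\R$.

\begin{theorem}\label{MainThm}
Let $N\ge1$, let $Y\in\P_N$ be self-adjoint, and suppose that $\sigma=\|Y-\tau(Y)\|_2>0$. Then $\mu_Y$ is absolutely continuous, with a density $\rho_Y$ for which the following statements hold.
\begin{itemize}
\item[(a)] Every interval $I$ satisfies $\mu_Y(I)\le C_N(|I|/\sigma)^{1/N}$.
\item[(b)] For $1\le p<N/(N-1)$, $0<\gamma<1/N$, and $h\in\R$,
$$\|\rho_Y\|_{L^p}\le C_{N,p}\,\sigma^{\frac1p-1},\qquad\|\rho_Y(\cdot+h)-\rho_Y\|_{L^1}\le C_{N,\gamma}\Big(\frac{|h|}{\sigma}\Big)^\gamma.$$
\item[(c)] The density is real-analytic outside a finite set. On either side of each point $t_0$ of this set it is given by a convergent Puiseux series, and
$$\rho_Y(t)=O\big(|t-t_0|^{\frac1N-1}\big)\qquad\text{as }t\to t_0.$$
In particular, $\mu_Y(B)\le C_Y|B|^{1/N}$ for all Borel sets $B$.
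\end{itemize}
Each constant depends only on its subscripts.
\end{theorem}

The density of $S_1^N\in\P_N$ is comparable to $t^{1/N-1}$ as $t\downarrow0$. Hence the exponents in (a) and (c) are optimal, and for $N\ge2$ so is the range of $p$. We do not know whether the constant $C_Y$ in (c) can be taken to depend only on $N$ and $\sigma$. We prove this for every exponent below $1/N$; see \eqref{eq:Borel}.

The uniformity in (b) gives a free version of a theorem of Nourdin and Poly \cite{NPo}.

\begin{corollary}\label{cor:TV}
Let $Y_n\in\P_N$ be self-adjoint, and suppose that $\mu_{Y_n}$ converges weakly to a probability measure $\nu$ which is not a point mass. Then $\nu$ has a density, and $\rho_{Y_n}$ converges to it in $L^p$ for $1\le p<N/(N-1)$.
\end{corollary}

For example, the convergence in the fourth moment theorem of \cite{KNPS} takes place in total variation.

\section{Free Malliavin calculus}\label{sec:calculus}

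\subsection{Directional gradients}

The directional gradients $\partial_i=\nabla^{e_i}$ of \cite{Mai} are given by
$$\partial_ie_\alpha=\sum_{\alpha=\beta i\beta'}e_\beta\otimes e_{\beta'}.$$
We use them on $\D=\{x\in\F:\sum_nn\|E_nx\|_2^2<\infty\}$. From the definition, $(\tau\otimes\id)\partial_i=l_i^\ast$, $(\id\otimes\tau)\partial_i=r_i^\ast$, and
\begin{equation}\label{eq:grad}
\sum_i\|\partial_ix\|_2^2=\sum_nn\|E_nx\|_2^2,\qquad\sum_i\|(\id\otimes E_n)\partial_ix\|_2^2\le\|x\|_2^2.
\end{equation}
We put $x\cdot(a\otimes b)\cdot y=xa\otimes by$. Linear maps act entrywise on matrices and tuples, and $\|\cdot\|_2^2$ then denotes the sum of the squared norms of the entries.

\begin{lemma}\label{lem:rules}
\begin{itemize}
\item[(i)] For $u\in\P_d\otimes\P_d$, the map $x\otimes y\mapsto x\cdot u\cdot y$ extends to an operator on $\F\otimes\F$ of norm at most $C_d\|u\|_2$.
\item[(ii)] The Leibniz rule $\partial_i(xy)=\partial_ix\cdot y+x\cdot\partial_iy$ holds if one factor is in $\S_\fin$ and the other is in $\D$.
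\item[(iii)] If $L\in M_m(\S_\fin)$ has an inverse $K\in M_m(\S)$, then $K\in M_m(\D)$ and $\partial_iK=-K\cdot\partial_iL\cdot K$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Split $u$ into bihomogeneous components and fix the number of contracted legs on each side in \eqref{eq:Ito}. This writes the map as a sum of at most $(d+1)^4$ ampliations of operators of Hilbert-Schmidt norm at most $\|u\|_2$.

(ii) The rule holds on the linear span of the $e_\alpha$ by \cite[Lemma 5.2]{Mai}. It extends by (i) and by the continuity of multiplication $\P_d\times\D\to\D$ on either side, which follows from \eqref{eq:Haagerup} and \eqref{eq:Ito}.

(iii) For small $\theta>0$ we have $K=\theta\sum_k(1-\theta L^\ast L)^kL^\ast$. The $k$-th term has order $O(k)$ and exponentially small norm, so the series converges in $\D$. Now apply (ii) to $KL=1$.
\end{proof}

\subsection{Small singular values}

The following free Carbery-Wright inequality does not require self-adjointness. For $\epsilon=0$ it reduces to the absence of zero divisors proved in \cite{Mai}.

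\begin{proposition}\label{prop:small}
Let $X\in\P_N$ and $\epsilon\ge0$, and suppose that $t=\tau(1_{[0,\epsilon]}(|X|))>0$. Then $\|X\|_2\le C_N\,\epsilon\,t^{-N}$.
\end{proposition}

\begin{proof}
We use induction on $N$; the case $N=0$ is clear. The projections $p=1_{[0,\epsilon]}(|X|)$ and $q=1_{[0,\epsilon]}(|X^\ast|)$ both have trace $t$, and $\|Xp\|,\|qX\|\le\epsilon$. Put
$$X_i=t^{-1}(\tau\otimes\id)(q\cdot\partial_iX)\in\P_{N-1}.$$
Approximating $q$ in $L^2$ by elements of $\S_\fin$, we obtain from the Leibniz rule that $tX_i=l_i^\ast(qX)-(l_i^\ast q)X$. Consequently,
$$t\Big(\sum_i\|X_ip\|_2^2\Big)^{1/2}\le\|qX\|_2+\|q\|_2\|Xp\|\le2\epsilon\sqrt t.$$
Let $\epsilon_i=\sqrt{2/t}\,\|X_ip\|_2$, so that $\sum_i\epsilon_i^2\le8\epsilon^2/t^2$. Chebyshev's inequality provides a projection $p_i\le p$ of trace at least $t/2$ with $\|X_ip_i\|\le\epsilon_i$. Since $p_i\wedge1_{(\epsilon_i,\infty)}(|X_i|)=0$, we get $\tau(1_{[0,\epsilon_i]}(|X_i|))\ge t/2$. The induction hypothesis gives
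$$\Big(\sum_i\|X_i\|_2^2\Big)^{1/2}\le C\epsilon t^{-N}.$$

To recover $X$, write $X_i=l_i^\ast(1+T)X$, where
$$T=\sum_{1\le|\alpha|\le N}t^{-1}\tau(qe_\alpha)\,l(e_\alpha)^\ast.$$
As $t^{-1}\tau(q\,\cdot)$ is a state, \eqref{eq:Haagerup} bounds the $\ell^2$-norm of these coefficients, and hence $\|T\|$, in terms of $N$. Since $T^{N+1}=0$ on $\P_N$, the inverse of $1+T$ on $\P_N$ is bounded in terms of $N$ as well. For $c=\tau((1+T)X)$ we have $(1+T)(X-c)=\sum_ie_i\diamond X_i$, whence $\|X-c\|_2\le C\epsilon t^{-N}$. Finally, $|c|\le\|Xp\|+\|X-c\|\le\epsilon+C\|X-c\|_2$.
\end{proof}

\section{Relations over the finite Wigner chaos}\label{sec:relations}

We shall need to draw conclusions about $Q_1,\dots,Q_r\in\P_p$ from the smallness of $\sum_a\zeta_aQ_a$, with constants that do not depend on the vectors $\zeta_a\in\F$. The conclusions concern the top kernels of the $Q_a$ modulo right ideals for the product $\diamond$.

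\subsection{Finitely generated ideals}

\begin{definition}
Let $\I(s,p)$ be the family of subspaces $J=\sum_{\nu=1}^sf_\nu\diamond\F$, where each $f_\nu$ is zero or homogeneous of an order in $\{1,\dots,p\}$. We call them \emph{ideals}. In particular, $\I(s,0)$ consists of the zero ideal.
\end{definition}

Arrange the generators by increasing order, subtract from each its projection onto the ideal generated by its predecessors, and normalize the non-zero ones. The spaces $f_\nu\diamond\F$ are then mutually orthogonal. We always choose generators in this way. Thus $J$ is closed, with orthogonal projection
\begin{equation}\label{eq:PJ}
P_J=\sum_\nu l(f_\nu)l(f_\nu)^\ast.
\end{equation}
This projection commutes with each $E_n$. We write $P_J^\perp=1-P_J$.

On a finite-dimensional space, one larger ideal can do the work of all ideals with $s$ generators.

\begin{lemma}\label{lem:selection}
Let $\mathcal X\subseteq H^{\otimes d}$ have dimension $k$. For all $s,p$ there is $J_0\in\I((2^k-1)s,p)$ such that
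$$\dist(x,J_0)\le(2^k-1)\dist(x,J)\qquad\text{for all }x\in\mathcal X,\ J\in\I(s,p).$$
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. For $k\ge1$, let $\epsilon$ be the infimum of $\dist(x,J)$ over unit vectors $x\in\mathcal X$ and $J\in\I(s,p)$. It is attained. Indeed, along a suitable minimizing sequence the vectors $x$ converge in norm, and the generators $f_\nu$ have fixed orders and converge weakly. Then $l(f_\nu)^\ast x$ converges in norm, since contraction against a fixed kernel is a compact map. So $P_Jx$ converges weakly to an element of the ideal generated by the limits.

Let $(x_1,J_1)$ be a minimizer. Apply the induction hypothesis to $\mathcal X\ominus\C x_1$, with $2s$ in place of $s$, to obtain an ideal $J'$ and the constant $c=2^{k-1}-1$. Put $J_0=J_1+J'$. If $x=tx_1+x'\in\mathcal X$ with $x'\perp x_1$, then $\epsilon|t|\le\epsilon\|x\|_2\le\dist(x,J)$, and therefore
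\begin{align*}
\dist(x,J_0)&\le\epsilon|t|+c\dist(x',J+J_1)\\
&\le\epsilon|t|+c\big(\dist(x,J)+\epsilon|t|\big)\le(2c+1)\dist(x,J).\qedhere
\end{align*}
\end{proof}

\subsection{Top kernels of approximate relations}

\begin{proposition}\label{prop:relations}
For $r\ge1$ and $p\ge0$ there are $s=s(r,p)$ and $C=C(r,p)$ with the following property. For any $\zeta_1,\dots,\zeta_r\in\F$ there is $J\in\I(s,p)$ such that
$$\Big\|\sum_a\zeta_a\otimes P_J^\perp E_pQ_a\Big\|_2\le C\Big\|\sum_a\zeta_aQ_a\Big\|_2\qquad\text{for all }Q_1,\dots,Q_r\in\P_p.$$
\end{proposition}

\begin{proof}
Both sides depend only on $\sum_a\zeta_a\otimes Q_a$, so we may assume that the $\zeta_a$ are orthonormal. In this proof, all bounds depend only on $r$ and $p$.

We will extend the list $(\zeta_a)$ by boundedly many unit vectors. Each vector $\zeta_\nu$ receives a weight $p_\nu$, which is $0$ for the original ones and lies in $\{1,\dots,p\}$ for the others. Put
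$$\M_q=\bigoplus_\nu\P_{q-p_\nu},\qquad\Pi B=\sum_\nu\zeta_\nu B_\nu,$$
where $\P_d=\{0\}$ for $d<0$. We will also choose boundedly many \emph{relations} $D_\lambda\in\M_{q_\lambda}$ with $1\le q_\lambda\le p$, $\|D_\lambda\|_2\le2$, and $\Pi D_\lambda=0$. They define
$$\Lambda:\ \bigoplus_\lambda\P_{p-q_\lambda}\to\M_p,\qquad\Lambda V=\sum_\lambda D_\lambda V_\lambda.$$
The operators $\Pi:\M_p\to\F$ and $\Lambda$ are bounded, and $\Pi\Lambda=0$. We claim that the choices can be made so that
\begin{equation}\label{eq:Hodge}
\Delta:=\Pi^\ast\Pi+\Lambda\Lambda^\ast\ge c(r,p)>0\qquad\text{on }\M_p.
\end{equation}
Both summands commute with $\Delta$. Hence \eqref{eq:Hodge} implies that the bounded operator $\Gamma=\Lambda^\ast\Delta^{-1}$ satisfies
\begin{equation}\label{eq:division}
\|B-\Lambda\Gamma B\|_2=\|\Delta^{-1}\Pi^\ast\Pi B\|_2\le C\|\Pi B\|_2,\qquad B\in\M_p.
\end{equation}
This proves the proposition. Indeed, take $B=(Q_1,\dots,Q_r,0,\dots,0)$. For $a\le r$, the kernel $E_p(\Lambda\Gamma B)_a$ belongs to the ideal generated by the kernels $E_{q_\lambda}(D_\lambda)_b$ with $b\le r$.

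We prove \eqref{eq:Hodge} by induction on $p$. For $p=0$ we have $\Delta=1$. Take the vectors, the relations, and the operator $\Gamma$ constructed for $p-1$, and let $B\in\M_p$. Applying \eqref{eq:Ito} to $B_\nu B_\mu^\ast$ gives
\begin{equation}\label{eq:Hankel}
\|\Pi B\|_2^2=\sum_{\mu,\nu}\tau\big(\zeta_\mu^\ast\zeta_\nu(B_\nu\diamond B_\mu^\ast)\big)+\sum_i\|\Pi r_i^\ast B\|_2^2.
\end{equation}
The functionals $\tau(\zeta_\mu^\ast\zeta_\nu\,\cdot)$ have norm at most $1$ on $\S$. By \eqref{eq:Haagerup}, their values on the $e_\alpha$ with $|\alpha|\le2p$ have bounded $\ell^2$-norm. So the first sum in \eqref{eq:Hankel} equals $\langle T_1B,B\rangle$ for an operator $T_1$ of bounded Hilbert-Schmidt norm.

Since $r_i^\ast B\in\M_{p-1}$, we may put $V=\sum_i(\Gamma r_i^\ast B)\diamond e_i$. This is a bounded linear function of $B$. By the Leibniz rule,
$$r_i^\ast(B-\Lambda V)=(1-\Lambda\Gamma)r_i^\ast B-\sum_\lambda(\id\otimes\tau)(\partial_iD_\lambda\cdot V_\lambda).$$
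By \eqref{eq:grad}, the last sum, viewed as a sequence in $i$, depends on $B$ through an operator of bounded Hilbert-Schmidt norm. The same holds for $E_0(B-\Lambda V)$. Combining \eqref{eq:division} for $p-1$ with \eqref{eq:Hankel}, we find
$$\|B-\Lambda V\|_2^2\le C\|\Pi B\|_2^2+C|\langle T_1B,B\rangle|+\|T_2B\|^2,$$
where $T_2$ also has bounded Hilbert-Schmidt norm. On a subspace of bounded codimension, the last two terms add up to at most $\frac14\|B\|_2^2$. On that subspace, the identity $\|B\|_2^2=\langle B,B-\Lambda V\rangle+\langle\Lambda^\ast B,V\rangle$ yields
$$\|B\|_2\le C\big(\|\Pi B\|_2+\|\Lambda^\ast B\|_2\big).$$
Hence, for some $c=c(r,p)\in(0,1]$, the spectral subspace $\mathcal G$ of $\Delta$ for $[0,c)$ has bounded dimension.

It remains to deal with $\mathcal G$. It reduces $\Pi^\ast\Pi$ and $\Lambda\Lambda^\ast$. Choose an orthonormal basis $(G_\kappa)$ of $\mathcal G$ consisting of eigenvectors of $\Pi^\ast\Pi$, and put $\epsilon_\kappa=\|\Pi G_\kappa\|_2\le1$. If $\epsilon_\kappa=0$, add $G_\kappa$ as a relation. Otherwise add the unit vector $\Pi G_\kappa/\epsilon_\kappa$ with weight $p$, and add the relation $G_\kappa-\epsilon_\kappa\delta_\kappa$, where $\delta_\kappa$ is the new coordinate vector of $\M_p$. All new relations receive $q_\lambda=p$.

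The new unit vectors are orthogonal to each other and to $\Pi(\mathcal G^\perp)$. Write an element of the enlarged space as $B=B'+\sum_\kappa(a_\kappa G_\kappa+b_\kappa\delta_\kappa)$, with $B'$ in the old space $\mathcal G^\perp$ and $b_\kappa=0$ whenever $\epsilon_\kappa=0$. The new operator $\Delta$ then satisfies
$$\langle\Delta B,B\rangle\ge c\|B'\|_2^2+\sum_\kappa\big(|\epsilon_\kappa a_\kappa+b_\kappa|^2+|a_\kappa-\epsilon_\kappa b_\kappa|^2\big)\ge c\|B\|_2^2.$$
This is \eqref{eq:Hodge}.
\end{proof}

\section{Resolvents of Wigner integrals}\label{sec:resolvents}

In this section $Y\in\P_N$ is self-adjoint with $\tau(Y)=0$ and $\|Y\|_2=1$. Fix $M=M(N)$ such that $\|Y\|\le M-1$, and let $z$ range over
$$\mathcal D=\{t+\mathrm i\eta:\ |t|\le M,\ 0<\eta\le1\}.$$
We write $\eta=\operatorname{Im}z$, $R=R_z=(z-Y)^{-1}$, and $G(z)=\tau(R_z)$. Constants, including those implicit in the word ``bounded'', depend only on $N$ and on their subscripts.

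\subsection{An adapted linearization}

Starting with $m_N=1$ and $X^{(N)}=z-Y$, we construct matrices $X^{(d)}\in M_{m_d}(\P_d)$ by downward recursion.

Suppose that $X^{(d)}$ is given and $d\ge1$. Apply Lemma \ref{lem:selection} to the span $\mathcal X_d$ of the entries of $E_dX^{(d)}$, with $p=d-1$ and with $s=s(m_d+1,d-1)$ from Proposition \ref{prop:relations}. Call the resulting ideal $J_d$, and put
$$Z^{(d)}=P_{J_d}^\perp E_dX^{(d)}.$$
Consider a position $(a,b)$ with $E_dX^{(d)}_{ab}\ne0$. By \eqref{eq:PJ} and \eqref{eq:Ito},
\begin{equation}\label{eq:split}
X^{(d)}_{ab}=Z^{(d)}_{ab}-\sum_cf_cf_c'+X'_{ab},\qquad X'_{ab}\in\P_{d-1}.
\end{equation}
Here the sum has boundedly many terms, and $f_c,f_c'$ are homogeneous, of bounded norm, and of positive orders that add up to $d$. At all other positions put $X'_{ab}=X^{(d)}_{ab}$. Introduce a separate new index $c$ for each product at each position. Let $F_{ac}=f_c$ and $F'_{cb}=f_c'$, with all other entries zero, and define
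$$X^{(d-1)}=\begin{pmatrix}X'&F\\F'&1\end{pmatrix}.$$

Padding smaller matrices with zeros, set $L^{(d)}=X^{(d)}+\sum_{e>d}Z^{(e)}$. Then $L^{(d)}$ is the Schur complement of the block $1$ in $L^{(d-1)}$. Hence all these matrices are invertible, and $K^{(d)}=(L^{(d)})^{-1}$ is an upper left corner of $K:=K^{(0)}$. In particular, $K_{11}=R$.

Expand $Z^{(d)}=\sum_{j:\,d_j=d}A_jZ_j$, where the $Z_j$ with $d_j=d$ form an orthonormal basis of $P_{J_d}^\perp\mathcal X_d$ and the $A_j$ are scalar matrices. With $m=m_0$ we arrive at
$$L^{(0)}=X^{(0)}+\sum_{j=1}^kA_jZ_j,\qquad X^{(0)},A_1,\dots,A_k\in M_m(\C).$$
Only the entry $X^{(0)}_{11}$ depends on $z$. The numbers $m$ and $k$ and the norms of all the $L^{(d)}$ are bounded, and block inversion gives $\|K\|\le C/\eta$.

\begin{lemma}\label{lem:block}
For $1\le d\le N$ there are matrices $P,Q,S$ over $\P_{d-1}$ with
$$K=\begin{pmatrix}1\\P\end{pmatrix}K^{(d)}\begin{pmatrix}1&Q\end{pmatrix}+\begin{pmatrix}0&0\\0&S\end{pmatrix}.$$
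\end{lemma}

\begin{proof}
Call the indices up to $m_d$ old and the others new. An old index has height $h=0$ as a row index and height $h=d$ as a column index. Call an element in position $(a,b)$ admissible if it is zero, or if $h(b)>h(a)$ and it belongs to $\P_{h(b)-h(a)}$. All entries of $X^{(d)}$ are admissible.

When an admissible entry is split as in \eqref{eq:split}, at this or a later stage, define $h(c)$ as $h(a)$ plus the order of $f_c$. Then $h(a)<h(c)<h(b)$, and all the resulting pieces are admissible. The diagonal entries $1$ at new indices are never split. Thus the new indices have heights in $\{1,\dots,d-1\}$, and in the block decomposition of $L^{(0)}$ into old and new indices, the matrices $L_{12}$, $L_{21}$, and $L_{22}-1$ have admissible entries.

It follows that $L_{22}-1$ is nilpotent and that $S=L_{22}^{-1}$, $P=-SL_{21}$, and $Q=-L_{12}S$ have entries in $\P_{d-1}$. The assertion is now the block inversion formula.
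\end{proof}

\subsection{Bounds up to the real line}

Let $g=\tau(K^\ast K)^{-1/2}\in M_m(\C)$, so that $\|Kc\|_2=|g^{-1}c|$ for $c\in\C^m$. We have $\|g\|\le C$ and $\|g^{-1}\|\le C/\eta$. Put
$$U_0=\eta^2g^{-1}Kg,\qquad U_j=g^{-1}A_jKg\quad(1\le j\le k).$$
By Lemma \ref{lem:rules}, the tuple $U=(U_0,\dots,U_k)$ solves the system
\begin{equation}\label{eq:system}
\partial_iU_j=-\sum_{l=1}^kU_j\cdot\partial_iZ_l\cdot U_l,\qquad0\le j\le k,
\end{equation}
whose coefficients do not involve $z$.

\begin{proposition}\label{prop:bound}
For every $n\ge0$ we have $\|E_nU\|_2\le C_n$.
\end{proposition}

\begin{proof}
The bound for $U_0$ is clear. Let $w$ be a row of $K$, let $c\in\C^m$, and put $y=Kc$. Writing $w\otimes Ay=\sum_{a,b}A_{ab}\,w_a\otimes y_b$, we claim that
\begin{equation}\label{eq:control}
\|w\otimes A_jE_ny\|_2\le C_n\|wc\|_2,\qquad1\le j\le k.
\end{equation}
Squaring this and summing over the rows gives $\|g^{-1}A_j(E_nK)c\|_2\le C_n|g^{-1}c|$, which proves the proposition.

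We prove \eqref{eq:control} by downward induction on $d=d_j$, for all $n$ at once. By Lemma \ref{lem:block}, $wc=pK^{(d)}q+s$, where the row $p$, the column $q$, and the element $s$ have entries in $\P_{d-1}$. Moreover, $w'=pK^{(d)}$ and $y'=K^{(d)}q$ consist of the first $m_d$ entries of $w$ and $y$. Differentiation yields
\begin{multline}\label{eq:diff}
\partial_i(wc)+\sum_{j:\,d_j>d}w\cdot\partial_iZ_j\cdot A_jy\\
=-w'\cdot\partial_iX^{(d)}\cdot y'+\partial_ip\cdot y'+w'\cdot\partial_iq+\partial_is.
\end{multline}
For a word $\beta$ of length $n$, let $v_{i\beta}\in\F$ be the coefficient of $e_\beta$ in the second leg of this tensor. Using the left-hand side, we obtain from \eqref{eq:grad}, Lemma \ref{lem:rules}(i), and the induction hypothesis in orders up to $n+N$ that
$$\sum_{i,\beta}\|v_{i\beta}\|_2^2\le C_n\|wc\|_2^2.$$

The right-hand side of \eqref{eq:diff} expresses $v_{i\beta}$ as $Q_0+\sum_{a\le m_d}w_aQ_a$ with coefficients in $\P_{d-1}$. Its last three terms contribute only coefficients in $\P_{d-2}$. Hence $E_{d-1}Q_0=0$ and
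$$E_{d-1}Q_a=-\sum_{b\le m_d}\langle y_b,e_\beta\rangle\,r_i^\ast E_dX^{(d)}_{ab}.$$
Apply Proposition \ref{prop:relations} to the vectors $1,w_1,\dots,w_{m_d}$. The ideal $J$ that it provides is independent of $i$ and $\beta$. It is generated in orders below $d$, so $P_J^\perp r_i^\ast=r_i^\ast P_J^\perp$ on $H^{\otimes d}$. Summing over $i$ and $\beta$, we get
$$\sum_\beta\Big\|\sum_{a,b\le m_d}\langle y_b,e_\beta\rangle\,w_a\otimes P_J^\perp E_dX^{(d)}_{ab}\Big\|_2^2\le C_n\|wc\|_2^2.$$
Expand the first leg in an orthonormal basis. By the choice of $J_d$, we may then replace $J$ by $J_d$ at the cost of a bounded factor. After this replacement the left-hand side equals $\sum_{j:\,d_j=d}\|w\otimes A_jE_ny\|_2^2$.
\end{proof}

\subsection{Reduction to finitely many parameters}

\begin{proposition}\label{prop:param}
There are bounded integers $r,\ell\ge1$ and holomorphic maps
$$\Psi_1,\dots,\Psi_\ell:\ \{u\in\C^r:|u|<2\}\to\P_{2N+1},\qquad\|\Psi_\nu(u)\|_2\le C,$$
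such that for each $z\in\mathcal D$ there are $u\in\C^r$ and $c\in\C^\ell$ with
$$E_{\le2N+1}R_z=\sum_\nu c_\nu\Psi_\nu(u),\qquad|u|\le1,\quad|c|\le C\eta^{-3}.$$
\end{proposition}

\begin{proof}
\emph{Step 1: a closed system.} Apply $E_a\otimes E_b$ to \eqref{eq:system}, then apply the map $x\otimes y\mapsto x\diamond e_i\diamond y$, and sum over $i$. This gives
\begin{equation}\label{eq:Bab}
E_{a+b+1}U=\B_{a,b}(U),\qquad a,b\ge0.
\end{equation}
The quadratic map $\B_{a,b}$ involves only orders up to $\max(a,b)+N-1$, and $\|\B_{a,b}(V)\|_2\le C\|V\|_2^2$ by Lemma \ref{lem:rules}(i). For $n>2N+1$, choose $a+b+1=n$ with $|a-b|\le1$. Then \eqref{eq:Bab} expresses $E_nU$ through lower orders. Thus there is a polynomial map $V\mapsto\widehat V$ on $\mathcal H=M_m(\P_{2N+1})^{k+1}$ such that $V=E_{\le2N+1}U$ implies $\widehat V=E_{\le3N}U$. This map is independent of $z$ and bounded on bounded sets.

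\emph{Step 2: approximation by ideals.} For each $l$ and each splitting $d_l=p+s+q$ with $p,q\ge0$ and $s\ge1$, contraction of the first $p$ and the last $q$ legs turns $Z_l$ into an operator
$$T:\ H^{\otimes p}\otimes H^{\otimes q}\to H^{\otimes s}$$
of Hilbert-Schmidt norm $1$. For $\delta>0$, let $J(\delta)$ be the ideal generated by the left singular vectors of all these operators that belong to singular values larger than $\delta$. It has at most $C\delta^{-2}$ generators. For every unit vector $\omega\in H^{\otimes a}$,
\begin{equation}\label{eq:small}
\|P_{J(\delta)}^\perp l(\omega)^\ast\B_{a,b}(V)\|_2\le C\delta\|V\|_2^2.
\end{equation}
Indeed, each entry of $l(\omega)^\ast\B_{a,b}(V)$ is a sum of boundedly many terms
$$-E_{b+1}\sum_ie_i\diamond\big((\psi\otimes\id)(\partial_iZ_l)\,y\big),\qquad\psi(v)=\langle xv,\omega\rangle,$$
where $x,y$ are entries of $V$. The functional $\psi$ has norm at most $C\|x\|_2$ on $\P_N$. By \eqref{eq:Ito}, the sum over $i$ equals the sum over $p+q<d_l$ of the tensors obtained by contracting the first $p$ legs of $Z_l$ with $\psi$ and its last $q$ legs with $y$. Each such tensor is the image under $T\otimes\id$ of a vector of norm at most $C\|x\|_2\|y\|_2$. The singular values above $\delta$ contribute an element of $J(\delta)$, which proves \eqref{eq:small}.

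\emph{Step 3: a projection of bounded rank.} Fix $\delta>0$. We define finite families $\Omega_a$ of unit vectors in $H^{\otimes a}$ and ideals $J^a$ recursively, beginning with $\Omega_0=\{1\}$. Given $\Omega_a$, put $J^a=J(\delta/(1+\#\Omega_a))$. Let $\Omega_{a+1}$ consist of all $\omega\diamond f$ of order $a+1$, where $\omega\in\Omega_{a'}$ for some $a'\le a$ and $f$ is a normalized generator of $J^{a'}$. By \eqref{eq:PJ}, each $\omega\in\Omega_a$ satisfies
$$l(\omega)l(\omega)^\ast=l(\omega)P_{J^a}^\perp l(\omega)^\ast+\sum_fl(\omega\diamond f)l(\omega\diamond f)^\ast.$$
Iterating from $\omega=1$, we decompose the identity of $H^{\otimes n}$ into mutually orthogonal projections:
$$1=\sum_{\omega\in\Omega_n}l(\omega)l(\omega)^\ast+\sum_{a<n}\sum_{\omega\in\Omega_a}l(\omega)P_{J^a}^\perp l(\omega)^\ast.$$
The first sums, for $n\le2N+1$, define a projection $P$ on $\mathcal H$ of rank at most $C_\delta$. By \eqref{eq:Bab}, the tuple $V=E_{\le2N+1}U$ satisfies $V=PV+\mathcal R(V)$, where
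$$\mathcal R(V)=\sum_{a+b\le2N}\ \sum_{\omega\in\Omega_a}l(\omega)P_{J^a}^\perp l(\omega)^\ast\B_{a,b}(\widehat V).$$
By \eqref{eq:small}, $\|\mathcal R(V)\|_2\le C\delta\|\widehat V\|_2^2$ for all $V\in\mathcal H$, with $C$ independent of $\delta$.

\emph{Step 4: solving the equation.} Proposition \ref{prop:bound} gives $\varrho=\varrho(N)$ such that $\|E_{\le2N+1}U\|_2\le\varrho$. Choose $\delta=\delta(N)$ so that $\|\mathcal R\|_2\le\varrho/2$ on the ball of radius $4\varrho$. By Cauchy's estimate, $\mathcal R$ is $\frac12$-Lipschitz on the closed ball of radius $3\varrho$.

For $u\in P\mathcal H\cong\C^r$ with $|u|<2$, the map $V\mapsto\varrho u+\mathcal R(V)$ is therefore a contraction of the latter ball. Its fixed point $\Psi(u)$ is a uniform limit of polynomials in $u$, hence holomorphic. By uniqueness, $E_{\le2N+1}U=\Psi(u)$ for some $|u|\le1$. Since $R=\eta^{-2}(gU_0g^{-1})_{11}$, we may take the entries of the zeroth component of $\Psi$ as $\Psi_1,\dots,\Psi_\ell$.
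\end{proof}

\subsection{How to recognize the resolvent}

Put $L=z-Y$. For $x\in\P_{2N+1}$, define $\xi_i=\partial_ix+x\cdot\partial_iL\cdot x$ and
$$\E_z(x)=\|E_{\le N}(Lx-1)\|_2^2+\sum_i\|(E_{\le N}\otimes E_{\le N})\xi_i\|_2^2.$$
This is a real polynomial of degree at most four in $(z,x)$. Components of $x$ of order above $2N+1$ would not contribute to it, so $\E_z(E_{\le2N+1}R_z)=0$. We measure the distance from $x$ to the resolvent by the continuous function
$$\Theta_z(x)=\sup\big\{|\tau(p(x-R_z)q)|:\ p,q\in\P_N,\ \|p\|_2,\|q\|_2\le1\big\}.$$
Note that
\begin{equation}\label{eq:Theta}
|\tau(x)-G(z)|\le\Theta_z(x)\le C\|x-E_{\le2N+1}R_z\|_2.
\end{equation}

\begin{proposition}\label{prop:stability}
For $z\in\mathcal D$ and $x\in\P_{2N+1}$,
$$\Theta_z(x)\le C\eta^{-5}\big(\E_z(x)^{1/2}+\Theta_z(x)^2\big).$$
\end{proposition}

\begin{proof}
Define operators $T_i,T_i'$ on $\P_N$ by
$$T_ip=l_i^\ast p-(\tau\otimes\id)(pR\cdot\partial_iL),\qquad T_i'q=r_i^\ast q-(\id\otimes\tau)(\partial_iL\cdot Rq).$$
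By Lemma \ref{lem:rules}, $l_i^\ast(pR)=(T_ip)R$ and $r_i^\ast(Rq)=R(T_i'q)$. In particular, $\sum_i\|T_ip\|_2^2\le C\eta^{-2}\|p\|_2^2$. For $\alpha=i_1\cdots i_n$, put $T_\alpha=T_{i_n}\cdots T_{i_1}$, and define $T_\alpha'$ likewise. Then $T_\alpha p=\big(l(e_\alpha)^\ast(pR)\big)L$, and \eqref{eq:grad} gives
\begin{equation}\label{eq:Talpha}
\sum_\alpha\|T_\alpha p\|_2^2\le\|L\|^2\Big(\|pR\|_2^2+\sum_i\|\partial_i(pR)\|_2^2\Big)\le C\eta^{-4}\|p\|_2^2.
\end{equation}
The same estimate holds for the $T_\alpha'$.

Expansion in the basis $(e_\alpha)$ shows that $\tau(ab)=\tau(a)\tau(b)+\sum_i\tau((l_i^\ast a)(r_i^\ast b))$ for $a,b\in\F$. With $a=pR$ and $b=Ly$, where $y\in\D$, this becomes
$$\tau(py)=\tau(pR)\tau(Ly)+\sum_i(\tau\otimes\tau)\big(T_ip\cdot(\partial_iy+R\cdot\partial_iL\cdot y)\big).$$
Let $X=x-R$ and take $y=Xq$. Since $\partial_iR=-R\cdot\partial_iL\cdot R$, we have
$$\partial_iy+R\cdot\partial_iL\cdot y=X\cdot(\partial_iq-\partial_iL\cdot Rq)+(\xi_i-X\cdot\partial_iL\cdot X)\cdot q.$$
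So the bilinear form $\Phi(p,q)=\tau(pXq)$ on $\P_N$, whose norm is $\Theta_z(x)$, satisfies
\begin{equation}\label{eq:recursion}
\Phi(p,q)=\sum_i\Phi(T_ip,T_i'q)+\Phi'(p,q),
\end{equation}
where
\begin{align*}
\Phi'(p,q)={}&\tau(pR)\,\tau((Lx-1)q)+\sum_i(\tau\otimes\tau)(T_ip\cdot\xi_i\cdot q)\\
&-\sum_i\big(\Phi(T_ip,\cdot)\otimes\Phi(\cdot,q)\big)(\partial_iL).
\end{align*}
The Cauchy-Schwarz inequality gives $\|\Phi'\|\le C\eta^{-1}(\E_z(x)^{1/2}+\|\Phi\|^2)$. When we iterate \eqref{eq:recursion}, the remainder tends to zero by \eqref{eq:Talpha}. Thus $\Phi(p,q)=\sum_\alpha\Phi'(T_\alpha p,T_\alpha'q)$, and \eqref{eq:Talpha} yields $\|\Phi\|\le C\eta^{-4}\|\Phi'\|$.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}\label{sec:proof}

After a translation and a dilation we may assume that $\tau(Y)=0$ and $\sigma=1$. We keep the notation of Section \ref{sec:resolvents}.

\subsection{Intervals}

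Let $I$ be a bounded interval with midpoint $a$. Apply Proposition \ref{prop:small} to $X=Y-a$ and $\epsilon=|I|/2$. Since $\|Y-a\|_2\ge1$, we obtain part (a).

Let $\rho_\eta(t)=-\frac1\pi\operatorname{Im}G(t+\mathrm i\eta)$ be the Poisson integral of $\mu_Y$. Part (a) implies
\begin{equation}\label{eq:sup}
\rho_\eta(t)\le\frac C\eta\sum_{n\ge0}4^{-n}\mu_Y([t-2^n\eta,t+2^n\eta])\le C\eta^{\frac1N-1}.
\end{equation}

\subsection{Absolute continuity and integrability}

We use the following classical fact \cite{BCR}. The number of connected components of a subset of $\R^n$ defined by polynomial inequalities is bounded in terms of $n$ and of the number and degrees of the inequalities.

\begin{proof}[Proof of absolute continuity and of part (b)]
Fix $0<\gamma<1/N$ and put $\epsilon=(1/N-\gamma)/2$. Constants may now depend on $N$ and $\gamma$, and $\eta$ is taken to be small in terms of these two numbers.

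Cover $\{|u|\le1\}\subset\C^r$ by at most $C\eta^{-\epsilon}$ balls of radius $\eta^{\epsilon/(2r)}$ with centers in that set. On each ball, Cauchy's estimates show that the maps $\Psi_\nu$ of Proposition \ref{prop:param} differ by at most $C\eta^{20}$ from their Taylor polynomials of degree $\lceil40r/\epsilon\rceil$. The Taylor coefficients span a subspace of $\P_{2N+1}$ of bounded dimension. We thus obtain at most $C\eta^{-\epsilon}$ subspaces $\mathcal V$ such that, for each $|t|\le M$, one of them contains an element $x$ with
\begin{equation}\label{eq:approx}
\|x-E_{\le2N+1}R_{t+\mathrm i\eta}\|_2\le C\eta^{17}.
\end{equation}

For each of these subspaces consider
$$\mathcal Y_{\mathcal V}=\{(t,x)\in[-M,M]\times\mathcal V:\ \E_{t+\mathrm i\eta}(x)\le\eta^{24}\},$$
and call a point of this set \emph{good} if $\Theta_{t+\mathrm i\eta}(x)<\eta^6$. The value $\Theta=\eta^6$ does not occur on $\mathcal Y_{\mathcal V}$, since Proposition \ref{prop:stability} would then give $\eta^6\le2C\eta^7$. So the good points form an open and closed subset of $\mathcal Y_{\mathcal V}$. Every $t\in[-M,M]$ is the first coordinate of a good point, because \eqref{eq:approx} implies $\E^{1/2}\le C\eta^{16}$ and $\Theta\le C\eta^{17}$.

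For $|t|\le M$, let $\varphi(t)$ be the positive part of the supremum of $-\frac1\pi\operatorname{Im}\tau(x)$ over all good points $(t,x)$ of all the sets $\mathcal Y_{\mathcal V}$. Put $\varphi=0$ elsewhere. By \eqref{eq:Theta}, $|\varphi-\rho_\eta|\le\eta^6$ on $[-M,M]$. Together with $\|Y\|\le M-1$ and \eqref{eq:sup}, this gives
$$\|\varphi-\rho_\eta\|_{L^1}\le C\eta,\qquad\sup\varphi\le C\eta^{\frac1N-1}.$$

For $\lambda>0$, each set $\mathcal Y_{\mathcal V}\cap\{-\operatorname{Im}\tau(x)>\pi\lambda\}$ has boundedly many components. The set $\{\varphi>\lambda\}$ is the union of the projections of the good ones, so it is a union of at most $C\eta^{-\epsilon}$ intervals. Its symmetric difference with its translate by $h$ therefore has measure at most $C|h|\eta^{-\epsilon}$. Integrating over $0<\lambda<\sup\varphi$, we conclude that
\begin{equation}\label{eq:shift}
\|\rho_\eta(\cdot+h)-\rho_\eta\|_{L^1}\le C\eta+C|h|\,\eta^{\gamma+\epsilon-1}.
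\end{equation}

Now $\rho_{2\eta}$ is the convolution of $\rho_\eta$ with the Poisson kernel $\eta/(\pi(h^2+\eta^2))$. Using \eqref{eq:shift} for $|h|\le1$ and the trivial bound $2$ otherwise, we get
$$\|\rho_{2\eta}-\rho_\eta\|_{L^1}\le C\eta^{\gamma+\epsilon}\log(1/\eta)\le C\eta^\gamma.$$
Hence $(\rho_{2^{-n}\eta})_n$ converges in $L^1$. As it also converges weakly to $\mu_Y$, this measure has a density $\rho_Y$, and
\begin{equation}\label{eq:L1}
\|\rho_Y-\rho_\eta\|_{L^1}\le C\eta^\gamma.
\end{equation}

Taking $\eta=|h|$ in \eqref{eq:shift} and \eqref{eq:L1} proves the second estimate of (b) for small $|h|$; for the remaining $h$ it is trivial. In the same way, \eqref{eq:sup} and \eqref{eq:L1} with $\eta=|B|$ show that
\begin{equation}\label{eq:Borel}
\mu_Y(B)\le C_{N,\gamma}|B|^\gamma\qquad\text{for all Borel sets }B.
\end{equation}
For $B=\{\rho_Y>\lambda\}$ this gives $|B|\le C\lambda^{-1/(1-\gamma)}$. Since $\|\rho_Y\|_{L^1}=1$, the norm $\|\rho_Y\|_{L^p}$ is bounded for each $1\le p<1/(1-\gamma)$. As $\gamma<1/N$ was arbitrary, (b) follows.
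\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:TV}]
Tightness and Proposition \ref{prop:small} bound $\|Y_n\|_2$, and hence $\|Y_n\|$. So the variances converge to the variance of $\nu$, which is positive. Therefore \eqref{eq:L1} and the $L^p$-bounds hold uniformly for large $n$. For fixed $\eta$, the Poisson integrals of the $\mu_{Y_n}$ converge pointwise to that of $\nu$, and so in $L^1$ by Scheff\'e's lemma. By \eqref{eq:L1}, $(\rho_{Y_n})$ is a Cauchy sequence in $L^1$, and its limit is a density of $\nu$. Interpolation with the bound for a larger admissible exponent gives convergence in $L^p$.
\end{proof}

\subsection{Piecewise analyticity}

We call a set or a function \emph{definable} if it is globally subanalytic, that is, definable in the structure $\R_{\mathrm{an}}$. We need the following facts from \cite{vdD,DM}.
\begin{itemize}
\item Semialgebraic sets are definable, and so is the restriction to a closed ball of a function that is real-analytic near the ball. Definability is preserved by products, Boolean operations, and projections, hence by first-order formulas.
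\item A definable set has finitely many connected components, and each of them is definable.
\item A definable function on a bounded interval is real-analytic outside a finite set. On either side of any point $t_0$ it is given by a convergent series $\sum_{n\ge n_0}a_n|t-t_0|^{n/q}$ with integers $n_0$ and $q\ge1$.
\end{itemize}

\begin{proof}[Proof of part (c)]
Put $x(u,c)=\sum_\nu c_\nu\Psi_\nu(u)$ and
$$\mathcal Y=\{(z,u,c)\in\mathcal D\times\C^r\times\C^\ell:\ |u|\le1,\ \E_z(x(u,c))=0\}.$$
The function $\E_z(x(u,c))$ is a polynomial in the real and imaginary parts of $z$ and $c$, with coefficients that are real-analytic on $\{|u|<2\}$. So $\mathcal Y$ is definable.

By Proposition \ref{prop:stability}, at each point of $\mathcal Y$ the value $\Theta_z(x(u,c))$ is either $0$ or at least $\eta^5/C$. The subset $\mathcal Y_0$ on which it vanishes is therefore open and closed in $\mathcal Y$. Being a union of components, it is definable. By Proposition \ref{prop:param} and \eqref{eq:Theta}, the image of $\mathcal Y_0$ under $(z,u,c)\mapsto(z,\tau(x(u,c)))$ is exactly the graph of $G$ over $\mathcal D$. Thus $G$ is definable on $\mathcal D$.

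By Fatou's theorem, $\rho_\eta(t)\to\rho_Y(t)$ almost everywhere as $\eta\downarrow0$. The set of $t\in[-M,M]$ at which $\rho_\eta(t)$ has no finite limit is definable and has measure zero, so it is finite. The limit is consequently a definable version of $\rho_Y$ on $[-M,M]$, and it vanishes for $|t|>M-1$. This proves analyticity outside a finite set and the existence of the expansions.

If one of the expansions at $t_0$ has the leading term $a|t-t_0|^\kappa$ with $a\neq0$, then $a>0$, and part (a) forces $\kappa+1\ge1/N$. Hence $\rho_Y$ is dominated by a finite sum of functions $C_Y|t-t_0|^{1/N-1}$. Integrating this bound over $B$ gives the last assertion.
\end{proof}

\begin{remark}
An unbounded density requires a very special top kernel $f_N=E_NY$. Take $n=0$, the first row $w$ of $K$, and the first coordinate vector $c$ in \eqref{eq:control}. The terms with $d_j=N$ give $\dist(f_N,J_N)\,|G(z)|\le C$ on $\mathcal D$. So $\rho_Y$ is bounded unless $f_N$ is a sum of at most $C_N$ products $f\diamond f'$ of kernels of positive order.
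\end{remark}

\end{document}
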